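\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\wrd}[1]{\mathtt{#1}}

\title{Counting the triangulations of the cyclic polytope $C(\delta+5,\delta)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify and count the triangulations of the $\delta$-dimensional cyclic polytope with $\delta+5$ vertices. The case of $\delta+4$ vertices was solved by Azaola and Santos in 2002, and the next case has been accessible only by computer enumeration. We first show that the triangulations fall into two families. For $\delta=2d$, one family consists of those whose quiver is a cut quiver of type $A$, whilst the other is in bijection with certain pairs of a totally symmetric and a symmetric plane partition. Our second result is an exact formula for the number of triangulations in even dimensions, along with one for the size of the higher Bruhat order $\mathcal{B}(m,m-4)$. In odd dimensions we express the number through coefficients of Pfaffians, which gives it in polynomial time. As an application, almost all triangulations of $C(2d+5,2d)$ have acyclic quivers.
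\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper determines the number of triangulations of the cyclic polytope $C(\delta+5,\delta)$. The method comes from the description by Williams \cite{wil-quiv} of the triangulations whose quivers are acyclic.

Triangulations of cyclic polytopes are the elements of the higher Stasheff--Tamari orders \cite{kv,rr}, and in even dimensions they are the clusters of higher-dimensional cluster theory \cite{ot}. The problem of finding the number $t(m,\delta)$ of triangulations of $C(m,\delta)$ goes back to Kapranov and Voevodsky \cite[\S5.2]{kv}. For $\delta=2$ the answer is a Catalan number, and the cases $\delta\leqslant1$ and $m\leqslant\delta+3$ are easy. The only other family for which a formula is known is $m=\delta+4$, due to Azaola and Santos \cite{as}. The numbers $t(\delta+5,\delta)$ have been found one at a time by listing triangulations \cite{rr,jk}; for instance, $t(19,14)$ took Joswig and Kastner about twenty hours on forty threads.

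The higher Bruhat orders $\mathcal{B}(m,k)$ of Manin and Schechtman \cite{ms} are in a similar position. Ziegler \cite{zie} gave their sizes for $m-k\leqslant3$. Chau \cite{chau} supplied a proof for $m-k=3$, and identified one subset of $\mathcal{B}(m,m-4)$ with totally symmetric plane partitions. Bergold, Egeling, and Hoang \cite{beh} used generalised Ferrers diagrams to study the lowest levels of $\mathcal{B}(m,k)$ for fixed $m-k$. To our knowledge, no formula for $|\mathcal{B}(m,m-4)|$ has been given.

Williams \cite{wil-quiv} proved that a triangulation of a $2d$-dimensional cyclic polytope has no interior $(d+1)$-simplex exactly when its quiver is a cut quiver, in the sense of Iyama and Oppermann \cite{io}. The idea is that any obstruction to switching a path across a square of the quiver produces an interior simplex, and that in the absence of obstructions local switching forces the global structure of a slice. We run this argument on a quiver whose vertices are the complements of the circuits. For $m=\delta+5$ these are triples, so the quiver is three-dimensional whatever $\delta$ is. The new ingredient is that the obstructions are then rigid too: a single extremal obstruction determines the shape of the whole triangulation.

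\begin{customthm}{A}[Theorem~\ref{thm:class}, Corollary~\ref{cor:interior}, and Section~\ref{sect:even}]
In every dimension, the triangulations of $C(\delta+5,\delta)$ are in explicit bijection with order ideals, and pairs of order ideals, in certain subposets of $\ZZ^3$. For $\delta=2d$, those with an interior $(d+1)$-simplex correspond to the choices of
\begin{itemize}
\item a cyclic interval of $2b$ vertices, where $a+b=d+2$ with $a\geqslant2$ and $b\geqslant1$,
\item a totally symmetric plane partition in a cube of side $a-1$, and
\item a symmetric plane partition in a $b\times b\times a$ box whose $(1,b)$ entry is neither $0$ nor $a$.
\end{itemize}
\end{customthm}

To state the resulting formulas, put
\[
\TS(n)=\prod_{1\leqslant i\leqslant j\leqslant k\leqslant n}\frac{i+j+k-1}{i+j+k-2},\qquad
\SP(a,b)=\prod_{1\leqslant i\leqslant j\leqslant b}\frac{a+i+j-1}{i+j-1},
\]
and $D(a,b)=\SP(a,b)-2\,\SP(a,b-1)$. For $N=n+3$, let $M_N$ be the $n\times2n$ matrix whose columns are the coefficient vectors of the polynomials
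\[
1,\ 1+\xi,\ \dots,\ (1+\xi)^{n-1},\quad (1+\xi)^{n-1},\ \xi(1+\xi)^{n-2},\ \dots,\ \xi^{n-1}.
\]
Let $c_N$ be the sum of all minors of $M_N$, including the empty minor $1$. This is a single Pfaffian, and $c_4,\dots,c_9$ are $3$, $12$, $65$, $480$, $4851$, $67256$.

\begin{customthm}{B}[Theorem~\ref{thm:even}]
For $d\geqslant1$ and $m\geqslant5$, with sums over $a\geqslant2$ and $b\geqslant1$,
\begin{align*}
t(2d+5,2d)&=(2d+5)\Big(\frac{c_{d+4}}{3}+\sum_{a+b=d+2}\TS(a-1)\,D(a,b)\Big),\\
|\mathcal{B}(m,m-4)|&=2m\Big(\frac{c_m}{3}+\sum_{a+b=m-1}\TS(a-2)\,D(a,b)\Big).
\end{align*}
\end{customthm}

As an application, we show that for large $d$ the proportion of triangulations of $C(2d+5,2d)$ whose quiver contains a cycle is below $e^{-d^2/100}$.

Odd-dimensional cyclic polytopes have no rotational symmetry, and the posets in Theorem~A acquire a kink. We do not have product formulas in this case, but the count is still exact.

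\begin{customthm}{C}[Theorem~\ref{thm:odd}]
For odd $\delta$, the number $t(\delta+5,\delta)$ is an explicit combination of polynomially many coefficients of Pfaffians of order $O(\delta)$. In particular, it can be computed in time polynomial in $\delta$.
\end{customthm}

We make no claim about $m\geqslant\delta+6$. The sections are arranged as follows. Section~\ref{sect:back} collects the results that we quote. Section~\ref{sect:sign} describes the elements of $\mathcal{B}(m,m-4)$, and Section~\ref{sect:class} deduces the classification of triangulations. Section~\ref{sect:count} carries out the enumeration.

\section{Background}\label{sect:back}

\subsection{Conventions}

We write $[p,q]$ for an interval of integers and $[m]=[1,m]$. The set of increasing $k$-tuples with entries in $A$ is $\binom{A}{k}$. Sets of tuples carry the product order. For a poset $P$, we write $J(P)$ for its set of order ideals, and $J^\circ(P)$ for the set of those which are non-empty and proper. Signs are identified with $\pm1$, so that $-<+$.

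\subsection{Triangulations and the higher Bruhat orders}

The \emph{cyclic polytope} $C(m,\delta)$ is the convex hull of the points $(i,i^2,\dots,i^\delta)$ for $i\in[m]$. We regard a triangulation as a set of $(\delta+1)$-subsets of $[m]$.

A set $\mathcal{I}\subseteq\binom{[m]}{k+1}$ is \emph{consistent} if, for each $G\in\binom{[m]}{k+2}$, the elements $e\in G$ with $G\setminus\{e\}\in\mathcal{I}$ form an initial or a final segment of $G$. By \cite[Theorem~4.1]{zie}, the elements of $\mathcal{B}(m,k)$ may be identified with the consistent sets. The next result is due to Rambau and Santos \cite{rs}. We use it in the form given by Williams \cite{wil-quot}, where $g$ takes the first cross-section of a cubillage.

\begin{theorem}\label{thm:g}
For $\mathcal{I}\in\mathcal{B}(m,\delta+1)$, let $g(\mathcal{I})$ consist of the sets $S\in\binom{[m]}{\delta+1}$ such that, for every $e\in[m]\setminus S$,
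\[
S\cup\{e\}\in\mathcal{I}\iff\#\{s\in S: s>e\}\text{ is odd}.
\]
Then $g(\mathcal{I})$ is a triangulation of $C(m,\delta)$, and every triangulation arises in this way.
\end{theorem}

\subsection{Cuts and slices}\label{sect:cuts}

For $N\geqslant4$, let
\[
X_N=\{(x,y,z)\in\ZZ^3: x<y<z<x+N\}.
\]
This is a sublattice of $\ZZ^3$. We make it into a quiver with an arrow whenever one entry increases by $1$.

If $u<v$ in $X_N$, then there is a path from $u$ to $v$. Indeed, if $u_i<v_i$ but $u_i$ cannot be raised, then the cyclically next entry of $u$ is also smaller than its counterpart in $v$. Since $N>3$, the three entries cannot all be blocked.

Up to relabelling, $X_N$ is the quiver $\tilde{Q}^{(2,N-2)}$ of \cite{io,wil-quiv}. The ideals in $J^\circ(X_N)$ correspond to its slices, and their classes under translation by $\mathbf{1}=(1,1,1)$ correspond to the cuts of $Q^{(2,N-2)}$ \cite[Theorem~5.24]{io}. We shall see in Lemma~\ref{lem:paths} that there are $c_N$ such classes.

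\subsection{Plane partitions and minors}

The ideals of $\binom{[n+2]}{3}$ are the totally symmetric plane partitions in a cube of side $n$, and there are $\TS(n)$ of them \cite{ste-tspp}. The ideals of $\binom{[b+1]}{2}\times[a]$ are the symmetric plane partitions in a $b\times b\times a$ box, and there are $\SP(a,b)$ of them \cite{and}.

Write $\Sigma(M)$ for the sum of all minors of a matrix $M$. By appending a zero row, we may suppose that the number $n$ of rows is odd. By Okada \cite{oka} and Stembridge \cite[Theorem~4.1]{ste-pf}, $\Sigma(M)$ is the Pfaffian of the skew-symmetric matrix $F$ of order $n+1$ with
\begin{equation}\label{eq:pf}
\begin{aligned}
F_{ab}&=(-1)^{a+b-1}+\sum_{i<j}(M_{ai}M_{bj}-M_{aj}M_{bi})\qquad(a<b\leqslant n),\\
F_{a,n+1}&=(-1)^{a+n}+\sum_iM_{ai}.
\end{aligned}
\end{equation}

\section{Sign functions}\label{sect:sign}

In this section we show that each element of $\mathcal{B}(m,m-4)$ has one of two forms. We fix $m\geqslant5$ and write $X=X_m$. The map $\rho(x,y,z)=(y,z,x+m)$ is an automorphism of $X$. It satisfies $u<\rho u$, and $\rho^3$ is translation by $m\mathbf{1}$.

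\subsection{Twisted quadruples}

Following \cite{chau,beh}, we pass to complements. We also extend periodically.

\begin{definition}
A \emph{sign function} is a symmetric map $\chi$ from triples of integers which are distinct modulo $m$ to $\{+,-\}$, which changes sign when $m$ is added to one argument, and which satisfies the following condition wherever it is defined.
\begin{itemize}
\item[(C)] If $z<z'<z''<z+m$ and $\chi(x,y,z)=\chi(x,y,z'')$, then $\chi(x,y,z')$ takes this same value.
\end{itemize}
\end{definition}

Condition (C) says that $\chi(x,y,\cdot)$ changes sign exactly once per period. It is therefore enough to check it on one window of $m$ consecutive integers. On the window $[m]$ it is the consistency condition. Hence $\mathcal{B}(m,m-4)$ is in bijection with the set of sign functions, via
\begin{equation}\label{eq:chi}
\chi(u)=(-1)^{m+1}\iff[m]\setminus u\in\mathcal{I},\qquad u\in\tbinom{[m]}{3}.
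\end{equation}

A \emph{quadruple} is a tuple $b$ with $b_1<b_2<b_3<b_4<b_1+m$. Writing $\chi_{ijk}=\chi(b_i,b_j,b_k)$, we define its \emph{word} to be
\[
w(b)=(-\chi_{234},\ \chi_{134},\ -\chi_{124},\ \chi_{123}).
\]
The \emph{rotation} $(b_2,b_3,b_4,b_1+m)$ of $b$ has word $(w_2,w_3,w_4,-w_1)$. Under rotation the sixteen words form two orbits of size eight. These are the orbit of $\wrd{-+-+}$ and the orbit of $\wrd{+---}$, and the latter consists of the words with at most one change of sign.

\begin{definition}
A quadruple is \emph{twisted} if its word lies in the orbit of $\wrd{+---}$. Equivalently, the sequence $\chi_{123},\chi_{124},\chi_{134},\chi_{234}$ changes sign at least twice. We call $(p,q)$ a \emph{twisted pair} if some quadruple $(p,q,r,s)$ has word $\wrd{+---}$, that is,
\[
\chi(p,q,r)=\chi(p,r,s)=\chi(q,r,s)=-,\qquad\chi(p,q,s)=+.
\]
\end{definition}

Twisted quadruples will take the place of interior simplices. We detect them as follows. A triple $(x,y,y')\in X$ is \emph{cyclic for $z$, with sign $\varepsilon$,} if
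\[
\chi(z,x,y)=\chi(z,y,y')=\varepsilon,\qquad\chi(z,x,y')=-\varepsilon.
\]
This property is invariant under $\rho$. We may therefore arrange that $(z,x,y,y')$ is a quadruple, which is then twisted.

\subsection{Sign functions without twisted quadruples}

A \emph{level function} is an order-preserving map $\ell\colon X\to\ZZ$ with $\ell\rho=\ell+1$. The level sets of the coordinate sum used in \cite{chau,pol} give examples. The proof of the next result adapts the switching argument of \cite[Section~3]{wil-quiv}.

\begin{proposition}\label{prop:level}
The sign functions without twisted quadruples are precisely those given on $X$ by $(-1)^\ell$ for a level function $\ell$.
\end{proposition}

\begin{proof}
Suppose that $\chi$ has no twisted quadruple. Give an arrow of $X$ weight $1$ if $\chi$ changes along it, and weight $0$ otherwise.

We claim that two consecutive arrows cannot both have weight $1$. Suppose that they do. By (C) they raise different entries, say first $x$ and then $y$, with third entry $z$. After translating $y$ by a multiple of $m$, we have $x+1<y<x+m$ and
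\[
\chi(z,x,y)=\varepsilon,\qquad\chi(z,x+1,y)=-\varepsilon,\qquad\chi(z,x+1,y+1)=\varepsilon.
\]
Then $\chi(z,x+1,x)=-\varepsilon$. This follows from antiperiodicity if $y+1=x+m$, and from (C) applied to $x<y<y+1$ otherwise. So $(x,x+1,y)$ is cyclic for $z$, which is a contradiction.

The two paths around a square thus have weights in $\{0,1\}$ of the same parity, so their weights agree. If two paths from $u$ to $v$ begin with different arrows, then these arrows complete to a square lying below $v$, since $X$ is a sublattice of $\ZZ^3$. By induction on length, all paths from $u$ to $v$ have the same weight. As any two vertices have a common lower bound, there is a map $\ell\colon X\to\ZZ$ which increases along each arrow by its weight. We normalise it so that $\chi=(-1)^\ell$.

Since $\rho$ preserves weights, $\ell\rho-\ell$ is constant. We compute it along the path
\[
(1,2,3)\to(1,2,4)\to(1,3,4)\to(2,3,4)\to(2,3,5)\to\dots\to(2,3,m+1).
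\]
The first three arrows have total weight at most $1$, because $(1,2,3,4)$ is not twisted. So the weight of the path is the number of sign changes of $\chi(2,3,z)$ for $z=1,4,5,\dots,m+1$, which is $1$.

Conversely, let $\ell$ be a level function. Then $(-1)^\ell$ extends uniquely to a symmetric antiperiodic function. If $u\leqslant v$ in $\binom{[m]}{3}$ have two entries in common, then $v\leqslant\rho u$, and so $\ell(u)\leqslant\ell(v)\leqslant\ell(u)+1$. This gives (C) on $[m]$, and also shows that no quadruple is twisted.
\end{proof}

\subsection{Sign functions with twisted quadruples}

Given $p<q\leqslant p+m-3$, we always write $B=[p,q]$ and $A=[q+1,p+m-1]$.

\begin{definition}
We say that $\chi$ is \emph{split along $B$} if
\begin{enumerate}
\item $\chi=-$ on $\binom{B}{3}$ and on $B\times\binom{A}{2}$;
\item $\chi$ is order-preserving on $\binom{A}{3}$;
\item $\chi$ is order-reversing on $\binom{B}{2}\times A^{\mathrm{op}}$.
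\end{enumerate}
\end{definition}

A model to keep in mind is the sign of $xyz-1$, with $B$ negative and $A$ positive. Every assignment of signs satisfying (1)--(3) extends to a sign function. Indeed, on the window $B\cup A$, the function $\chi(x,y,\cdot)$ is weakly increasing if $x$ and $y$ lie in the same part, and weakly decreasing otherwise.

Let $E$ be the set of integers which have a cyclic triple with sign $-$. We need two lemmas on this set.

\begin{lemma}\label{lem:cyclic}
If $(x,y,y')$ is cyclic for $z$ with sign $-$, then $\chi(z,u,u')=-$ whenever $x\leqslant u<u'\leqslant y$ and $u,u'\not\equiv z$. In particular, if $z\in E$, then $\chi(z,u,u+1)=-$ whenever this is defined.
\end{lemma}

\begin{proof}
We have $\chi(z,x,y'-m)=\chi(z,x,y)=-$, so (C) gives $\chi(z,x,u)=-$ for $x<u\leqslant y$. Likewise, $\chi(z,y,x)=\chi(z,y,y')=-$ gives $\chi(z,y,u)=-$ for $x\leqslant u<y$. For $x<u<u'<y$, apply (C) to $\chi(z,u,x)=\chi(z,u,y)=-$. The last statement follows by applying the first to all images of $(x,y,y')$ under powers of $\rho$.
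\end{proof}

\begin{lemma}\label{lem:pairs}
Let $p<q\leqslant p+m-3$. Then $(p,q)$ is a twisted pair if and only if $p,q\in E$.
\end{lemma}

\begin{proof}
If $(p,q,r,s)$ has word $\wrd{+---}$, then $(q,r,s)$ is cyclic for $p$ and $(p,r,s)$ is cyclic for $q$, both with sign $-$.

Conversely, let $p,q\in E$. By Lemma~\ref{lem:cyclic}, we have $\chi(p,q,q+1)=-$ and
\[
\chi(p,q,p+m-1)=-\chi(q,p+m-1,p+m)=+.
\]
So there are $r,r+1\in A$ with $\chi(p,q,r)=-$ and $\chi(p,q,r+1)=+$. The same lemma gives $\chi(p,r,r+1)=\chi(q,r,r+1)=-$.
\end{proof}

\begin{proposition}\label{prop:split}
If $(p,q)$ is a twisted pair with $q-p$ maximal, then $\chi$ is split along $[p,q]$.
\end{proposition}

\begin{proof}
Let $(p,q,r,s)$ have word $\wrd{+---}$. Apply Lemma~\ref{lem:cyclic} to the cyclic triple $(s-m,q,r)$ for $p$, and to the cyclic triple $(p,r,s)$ for $q$. This shows that $\chi=-$ on the triples in $B$ which contain $p$ or $q$. By (C), we get $\chi=-$ on all of $\binom{B}{3}$.

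Next suppose that $\chi(z,x,y')=+$, with $z\in\{p,q\}$ and $x<y'$ in $A$. Choose such a pair with $y'-x$ minimal. By Lemma~\ref{lem:cyclic} there is an integer $y$ strictly between $x$ and $y'$. By minimality, the quadruple $(z,x,y,y')$ has word $\wrd{+---}$ or $\wrd{----}$.

In the first case $x\in E$. Since $q<x\leqslant p+m-3$, Lemma~\ref{lem:pairs} makes $(p,x)$ a twisted pair. In the second case $(y'-m,z,x,y)$ has word $\wrd{+---}$, so $y'-m\in E$. Since $y'-m<p$ and $q\leqslant y'-3$, the pair $(y'-m,q)$ is twisted. Both cases contradict maximality. Hence $\chi=-$ on $\{p,q\}\times\binom{A}{2}$, and so on $B\times\binom{A}{2}$ by (C).

It remains to prove monotonicity. Consider $\chi(x,y,\cdot)$ on the window $B\cup A$, where it changes sign at most once. If $x,y\in A$, it begins with $-$, and so is weakly increasing. The same holds if $x,y\in B$ and $|B|\geqslant3$. If $\{x,y\}=B$, it is weakly increasing by its values at $r$ and $s$. If $x\in B$ and $y\in A$, it ends with $-$, and so is weakly decreasing. This gives (2) and (3).
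\end{proof}

\section{The classification of triangulations}\label{sect:class}

We now determine which sign functions give the same triangulation. So as to treat $\mathcal{B}(m,m-4)$ at the same time, we work with two sets $Z^+,Z^-\subseteq\ZZ$ which are exchanged by translation by $m$.
\begin{itemize}
\item In the \emph{polytope case} they are complementary, and $Z^+\cap[m]$ consists of the even numbers.
\item In the \emph{Bruhat case} both are equal to $\ZZ$.
\end{itemize}
A tuple $b$ has \emph{type} $w$ if $b_i\in Z^{w_i}$ for all $i$. A quadruple $b$ is \emph{visible} if it has type $w(b)$; this is invariant under rotation. The \emph{trace} of $\chi$ is the set of its visible quadruples, each recorded with its word.

\begin{lemma}\label{lem:trace}
In the polytope case, traces are in bijection with triangulations of $C(m,m-5)$, the simplices being the complements of the visible quadruples in $[m]$. In the Bruhat case, traces are in bijection with elements of $\mathcal{B}(m,m-4)$.
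\end{lemma}

\begin{proof}
In the Bruhat case every quadruple is visible, so the trace determines $\chi$. In the polytope case, a quadruple $b\subseteq[m]$ is visible if and only if $\chi(b\setminus b_i)=(-1)^{b_i+i}$ for all $i$. The set $S=[m]\setminus b$ has $m-b_i-4+i$ elements greater than $b_i$. By \eqref{eq:chi}, visibility is therefore equivalent to $S\in g(\mathcal{I})$. Now apply Theorem~\ref{thm:g}.
\end{proof}

We define the following posets:
\begin{align*}
P&=\{u\in X: u\text{ has type }\wrd{-+-}\},&
P_A&=\{u\in\tbinom{A}{3}: u\text{ has type }\wrd{-+-}\},\\
\Lambda_B&=\{u\in\tbinom{B}{2}: u\text{ has type }\wrd{+-}\},&
P_B&=\Lambda_B\times(A\cap Z^-)^{\mathrm{op}}.
\end{align*}
Note that $\rho^2$ preserves $P$. When $p\in Z^+$ and $q\in Z^-$, we let $J^*(P_B)$ be the set of ideals of $P_B$ which contain some, but not all, of its elements of the form $(p,q,a)$. The main theorem of this section is the following.

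\begin{theorem}\label{thm:class}
In both cases, the traces without twisted quadruples are in bijection with the $\rho^2$-orbits on $J^\circ(P)$. The remaining traces are in bijection with the disjoint union of the sets
\[
J(P_A)\times J^*(P_B),
\]
taken over $p\in Z^+\cap[2m]$ and $q\in Z^-$ with $p<q\leqslant p+m-3$.
\end{theorem}

We first compute the traces of the two kinds of sign function from Section~\ref{sect:sign}. We then show that every trace has a representative in normal form.

\begin{lemma}\label{lem:untwisted}
The traces of sign functions without twisted quadruples are in bijection with the $\rho^2$-orbits on $J^\circ(P)$.
\end{lemma}

\begin{proof}
Write $\chi=(-1)^\ell$ as in Proposition~\ref{prop:level}, and let $\lambda$ be the restriction of $\lfloor\ell/2\rfloor$ to $P$. Then $\lambda\rho^2=\lambda+1$.

By rotation, the trace is equivalent to the knowledge of which quadruples $b$ of type $\wrd{-+-+}$ have word $\wrd{-+-+}$. For $b$ of this type, put
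\[
u=(b_4-m,b_2,b_3),\qquad u'=(b_1,b_2,b_3).
\]
These run over all pairs $u<u'$ in $P$ which differ only in the first entry, and $u'<\rho u=(b_2,b_3,b_4)$. The word of $b$ is $\wrd{-+-+}$ precisely when $\ell(u')$ and $\ell(\rho u)$ are equal and even. This happens when $\lambda(u')=\lambda(u)+1$, and in all other cases $\lambda(u')=\lambda(u)$. Since $\rho^2$ permutes the three positions cyclically, the trace is equivalent to the increments of $\lambda$ on the pairs in $P$ which differ in one entry.

Such pairs connect $P$. As $P$ is a sublattice of $\ZZ^3$, it suffices to connect $u<v$. Put $u_4=u_1+m$ and $v_4=v_1+m$. If $u_i<v_i$, try to raise $u_i$ to the next integer $u_i'\leqslant v_i$ of the required sign. This fails only if $u_i'\geqslant u_{i+1}$, in which case $u_{i+1}<v_{i+1}$, and we move on cyclically to the next entry. Suppose that it fails for all three entries. In the Bruhat case this forces $m=3$. In the polytope case it forces there to be only three changes of sign in $[u_1,u_1+m]$, whereas there are at least $m-1$.

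The trace is thus equivalent to $\lambda$ up to an additive constant, and so to the $\rho^2$-orbit of the ideal $\{\lambda<0\}$. Every ideal in $J^\circ(P)$ occurs: if $I$ is the ideal of $X$ which it generates, take $\ell(u)=\max\{k:\rho^{-k}u\notin I\}$.
\end{proof}

For $\chi$ split along $B$, define ideals
\[
J_A=\{u\in P_A:\chi(u)=-\},\qquad J_B=\{u\in P_B:\chi(u)=+\}.
\]
Every pair of ideals occurs, as one sees by taking the ideals which they generate in $\binom{A}{3}$ and $\binom{B}{2}\times A^{\mathrm{op}}$.

\begin{lemma}\label{lem:table}
Let $\chi$ be split along $B=[p,q]$.
\begin{enumerate}
\item The trace of $\chi$ depends only on $B$, $J_A$, and $J_B$.
\item Every twisted pair lies in a translate of $B$ by a multiple of $2m$. The pair $(p,q)$ is twisted if and only if $\chi(p,q,\cdot)$ is not constant on $A$.
\item If $p\in Z^+$, $q\in Z^-$, and $J_B\in J^*(P_B)$, then the trace contains a twisted quadruple. It determines $B$ modulo $2m$, and then $J_A$ and $J_B$.
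\end{enumerate}
\end{lemma}

\begin{proof}
Up to rotation, every quadruple lies in $B\cup A$. The definition of being split gives the following complete list of words.
\[
\begin{array}{c|c|l}
\text{position of }b&\text{word}&\text{occurs exactly when}\\\hline
BBBB&\wrd{+-+-}&\text{always}\\\hline
BBBA&\wrd{+-+-}&\chi_{124}=-\\
&\wrd{+---}&\chi_{124}=+,\ \chi_{134}=-\\
&\wrd{++--}&\chi_{134}=+,\ \chi_{234}=-\\
&\wrd{-+--}&\chi_{234}=+\\\hline
BBAA&\wrd{+-+-}&\chi_{124}=-\\
&\wrd{+---}&\chi_{123}=-,\ \chi_{124}=+\\
&\wrd{+--+}&\chi_{123}=+\\\hline
BAAA&\wrd{+-+-}&\chi_{234}=-\\
&\wrd{--+-}&\chi_{234}=+\\\hline
AAAA&\wrd{+-+-}&\chi_{234}=-\\
&\wrd{--+-}&\chi_{134}=-,\ \chi_{234}=+\\
&\wrd{-++-}&\chi_{124}=-,\ \chi_{134}=+\\
&\wrd{-+--}&\chi_{123}=-,\ \chi_{124}=+\\
&\wrd{-+-+}&\chi_{123}=+
\end{array}
\]
In each line, if $b$ has the type in the second column, then the triples in the third column lie in $P_A$ or $P_B$. This proves (1). The only twisted words in the list are $\wrd{+---}$ and $\wrd{++--}$. The corresponding twisted pairs are $(b_1,b_2)$ and $(b_2,b_3)$, which lie in $B$. This proves (2).

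Under the hypotheses of (3), some visible quadruple $(p,q,r,s)$ has word $\wrd{+---}$. By (2), the pair $(p,q)$ is, modulo $2m$, the unique longest pair with this property. The lines $BAAA$ with $b_1=p$ then determine $J_A$.

Finally, let $(x,y,a)\in P_B$. There is some $a'\in A\cap Z^+$ other than $a$. In the Bruhat case this is because $|A|\geqslant2$. In the polytope case we also use that $q\in Z^-$ and that no three consecutive integers have the same sign. The first or third line of $BBAA$, applied to $\{x,y,a,a'\}$, then determines $\chi(x,y,a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
By Lemmas~\ref{lem:untwisted} and~\ref{lem:table}, the listed data give distinct traces, of the kinds stated. We must show that there are no others.

The \emph{width} of a sign function is the maximum of $q-p$ over its twisted pairs, or $0$ if there are none. Given a trace, choose a sign function $\chi$ of least width which has this trace. If the width is $0$, we are done. Otherwise, by Proposition~\ref{prop:split}, $\chi$ is split along $B=[p,q]$, where $q-p$ is the width, and we may assume that $p\in[2m]$.

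Suppose that the hypotheses of Lemma~\ref{lem:table}(3) fail. Then either $J_B$ contains every element of $P_B$ with first entry $p$, or it contains no element with second entry $q$. We redefine $\chi$ on $\binom{B}{2}\times A^{\mathrm{op}}$.

In the first case, let the set where $\chi=+$ be the largest ideal which meets $P_B$ in $J_B$. This contains every $(p,q,a)$, since all elements below $(p,q,a)$ have first entry $p$. In the second case, take the smallest such ideal, which contains no $(p,q,a)$. By Lemma~\ref{lem:table}(1) and (2), the new sign function has the same trace and smaller width. This is a contradiction.
\end{proof}

In even dimensions, the dichotomy in Theorem~\ref{thm:class} is that of \cite{wil-quiv}. For $d\geqslant1$, a $(d+1)$-simplex in $C(m,2d)$ is \emph{interior}, in the sense of that paper, if no two of its vertices are cyclically consecutive.

\begin{corollary}\label{cor:interior}
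For $d\geqslant1$, the trace of a triangulation of $C(2d+5,2d)$ contains a twisted quadruple if and only if the triangulation has an interior $(d+1)$-simplex. Hence the first family in Theorem~\ref{thm:class} consists of the triangulations whose quiver is a cut quiver, or equivalently is acyclic.
\end{corollary}

\begin{proof}
Since $m$ is odd, $Z^+$ is the set of even integers. The $2d+1$ vertices of a simplex $[m]\setminus b$ form four runs, possibly empty, between the entries of $b$. If $o\in\{1,3\}$ of these runs have odd length, then a largest subset without cyclically consecutive vertices has size $(2d+1+o)/2$. So the simplex has an interior $(d+1)$-face if and only if $o=3$. A run has odd length when the entries of $b$ on either side have the same sign. Thus $o=3$ if and only if $b$ is twisted. The last statement is then \cite[Theorem~A]{wil-quiv}.
\end{proof}

\section{Enumeration}\label{sect:count}

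It remains to count the ideals in Theorem~\ref{thm:class}. One reduction applies in every case. An ideal of $P_B$ contains all the $(p,q,a)$ precisely when it contains all elements with first entry $p$. It contains none of them precisely when it avoids all elements with second entry $q$. So, for $K=|A\cap Z^-|\geqslant1$,
\begin{equation}\label{eq:star}
|J^*(P_B)|=|J(\Lambda_B\times[K])|-|J(\Lambda_{B\setminus p}\times[K])|-|J(\Lambda_{B\setminus q}\times[K])|.
\end{equation}

\subsection{Lattice paths}

For $N\geqslant4$, define the \emph{stack}
\[
R(N,K)=\{(i,j,k): 1\leqslant k\leqslant K,\ k<i<j<k+N\}.
\]
Its \emph{layers} are obtained by fixing $k$. Letting $k$ range over $\ZZ$ gives a copy of $X_N$. We identify layer $k$ with $\Delta=\binom{[N-1]}{2}$ by subtracting $(k,k)$. An ideal is then a sequence of ideals $L_k\subseteq\Delta$ such that
\begin{equation}\label{eq:layers}
(i,j)\in L_{k+1}\text{ and }j<N-1\implies(i+1,j+1)\in L_k.
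\end{equation}

Consider the planar network in which each pair $1\leqslant i<j\leqslant N-2$ has arrows to $(i-1,j)$ and to $(i,j+1)$. Its sources are $v_s=(s,s+1)$ for $1\leqslant s\leqslant N-3$. Its sinks, in order, are the \emph{left sinks} $(0,2),\dots,(0,N-2)$ and the \emph{right sinks} $(1,N-1),\dots,(N-3,N-1)$. A \emph{family} is a set of vertex-disjoint paths from sources to sinks, possibly empty.

Given an ideal $L$ of $\Delta$, mark on each diagonal $j-i=r$ the largest element of $L$, or the point $(0,r)$ if there is none. If $L$ is neither empty nor full, the marks for $r=1,2,\dots$ form a path from a source until they reach a sink. All later diagonals are empty if this is a left sink, and full if it is a right sink. This gives a bijection between $J^\circ(\Delta)$ and paths from sources to sinks.

\begin{lemma}\label{lem:paths}
The ideals of $R(N,K)$ consist of some full layers, followed by layers whose paths form a family listed by decreasing source, followed by empty layers. The number of translation classes in $J^\circ(X_N)$ is $c_N$.
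\end{lemma}

\begin{proof}
By \eqref{eq:layers}, if $L_{k+1}$ is full then so is $L_k$, and if $L_k$ is empty then so is $L_{k+1}$. The condition is automatic when $L_k$ is full or $L_{k+1}$ is empty. In the remaining case, it says that on each diagonal with at least two elements, the mark of $L_k$ exceeds that of $L_{k+1}$, unless both are empty there or both are full there. Each sink has only one incoming arrow, and the difference between the marks changes by at most one from each diagonal to the next. Hence the condition holds if and only if the two paths are disjoint and that of $L_k$ has the larger source.

An ideal in $J^\circ(X_N)$ has full layers for $k\ll0$ and empty layers for $k\gg0$, and translation shifts the index $k$. So translation classes correspond to families. There are $\binom{j-2}{s-1}$ paths from $v_s$ to $(0,j)$, and $\binom{N-3-i}{s-i}$ paths from $v_s$ to $(i,N-1)$. The path matrix is therefore $M_N$. By the Lindstr\"om--Gessel--Viennot lemma \cite{gv}, each of its minors counts the families with given sources and sinks.
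\end{proof}

\subsection{Even dimensions and the higher Bruhat orders}\label{sect:even}

\begin{theorem}\label{thm:even}
The two formulas of Theorem~B hold.
\end{theorem}

\begin{proof}
The group generated by $\rho^2$ acts freely on $J^\circ(P)$, since no non-empty proper ideal is fixed by a non-zero translation. So the number of $\rho^2$-orbits is one third of the number of orbits under $\rho^6$, which is translation by $2m\mathbf{1}$.

In the Bruhat case $P=X_m$, and there are $2mc_m/3$ orbits. There are $2m$ choices of $p$. If $|B|=b+1$ and $|A|=a$, then $a+b=m-1$ and $|J(P_A)|=\TS(a-2)$. By \eqref{eq:star}, we have $|J^*(P_B)|=D(a,b)$.

In the polytope case with $m=2d+5$, the map
\[
(x,y,z)\mapsto(2x-1,2y-2,2z-3)
\]
is an isomorphism $X_{d+4}\to P$. It identifies $\rho^6$ with translation by $m\mathbf{1}$, so there are $mc_{d+4}/3$ orbits. There are $m$ choices of $p$, one in each residue class modulo $m$. The interval $B$ has even length $2b$. The interval $A$ begins and ends with an even number, and contains $a=d+2-b$ odd numbers. Hence
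\[
\Lambda_B\cong\{1\leqslant i\leqslant j\leqslant b\},\qquad P_A\cong\{1\leqslant i\leqslant j\leqslant k\leqslant a-1\},
\]
and $(p,q)$ corresponds to $(1,b)$. This gives the description in Theorem~A, with $|J(P_A)|=\TS(a-1)$ and $|J^*(P_B)|=D(a,b)$. The latter vanishes for $a=1$. Both formulas now follow from Lemma~\ref{lem:trace} and Theorem~\ref{thm:class}.
\end{proof}

\begin{example}
The two terms of the formula for $t(2d+5,2d)$ are as follows. The totals agree with the computer enumerations in \cite[Table~1]{jk}.
\[
\begin{array}{l|rrrrr}
d&1&2&3&4&5\\\hline
\text{cut quivers}&28&195&1760&21021&336280\\
\text{others}&14&162&1518&14768&163620\\\hline
\text{total}&42&357&3278&35789&499900
\end{array}
\]
For $m=5,6,7,8$, the second formula gives the known values $120$, $908$, $7686$, $78032$.
\end{example}

The share of the cut quivers falls at first, but they eventually dominate.

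\begin{corollary}
For large $d$, the proportion of triangulations of $C(2d+5,2d)$ which have an interior $(d+1)$-simplex is less than $e^{-d^2/100}$.
\end{corollary}

\begin{proof}
Put $N=d+4$ and $L=\log(27/16)$. For $a,b\leqslant N$, comparing sums with integrals gives, up to errors which are uniformly $o(N^2)$,
\[
\log\TS(a)\approx\frac{L}{4}a^2,\qquad
\log\SP(a,b)\approx\frac12\iint_{[0,b]^2}\log\Big(1+\frac{a}{x+y}\Big)\,dx\,dy.
\]
The last expression is concave in $a$. At $a=b$ it has value $3Lb^2/4$ and derivative $Lb/2$, so it is at most $L(b^2+2ab)/4$. Hence the logarithm of the sum in the formula for $t(2d+5,2d)$ is at most $(L/4+o(1))N^2$, where $L/4<0.131$.

To bound $c_N$ from below we use an argument of Wannier \cite{wan}. Rank $X_N$ by coordinate sum, so that each rank has $N^2/6+O(N)$ elements. Take all elements of negative rank and any set $Y$ of elements of rank $0$. Add any elements of rank $1$ whose lower covers all lie in $Y$. Remove any elements of rank $-1$ which have no upper cover in $Y$. The result is an ideal.

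Each element of rank $\pm1$ is available for at least one eighth of the sets $Y$. By Jensen's inequality, we obtain at least $2^{5N^2/24-O(N)}$ ideals, and at most two of them lie in any translation class. Since $\frac{5}{24}\log2>0.144$, the result follows from Corollary~\ref{cor:interior}.
\end{proof}

\subsection{Odd dimensions}

Now let $m=2h$, in the polytope case. We think of the integers as letters labelled by their signs. These alternate, except at the \emph{double letters} $\{km,km+1\}$. The effect of a double letter is to remove part of the first diagonal from a stack.

\begin{definition}
A \emph{kinked stack} is one of the following subposets of $R(N,K)$, where $K\geqslant1$.
\begin{itemize}
\item For $K+1\leqslant e\leqslant N-1$, the poset $R^{>e}(N,K)$ omits the points $(i,i+1,k)$ with $i>e$.
\item For $K+2\leqslant e\leqslant N-1$, the poset $R^{\leqslant e}(N,K)$ omits the points $(i,i+1,k)$ with $i\leqslant e$.
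\end{itemize}
We write $\mathsf{a}=(K+1,K+N-1,K)$ and, if $N\geqslant K+4$, we write $\mathsf{b}=(K+2,N,1)$.
\end{definition}

Given a kinked stack and $0\leqslant\kappa\leqslant K$, we modify the network as follows. Sources $v_s$ with $s\geqslant e-\kappa$ are \emph{early}, and have weight $\xi$. Sources with $s\leqslant e-\kappa-2$ for $R^{>e}$, or with $s\leqslant e-\kappa-3$ for $R^{\leqslant e}$, are \emph{late}, and have weight $\eta$. All other sources have weight $0$. For $R^{>e}$, delete the arrow $v_s\to(s,s+2)$ at each early source. For $R^{\leqslant e}$, delete the arrow $v_s\to(s-1,s+1)$ at each late source. Let $M^{(\kappa)}$ be the weighted path matrix.

\begin{lemma}\label{lem:kink}
The number of ideals of a kinked stack is
\[
\sum_{\kappa=0}^{K}\ \sum_{\alpha\leqslant\kappa}\ \sum_{\beta\leqslant K-\kappa}[\xi^\alpha\eta^\beta]\,\Sigma(M^{(\kappa)}).
\]
To count the ideals which contain $\mathsf{a}$, keep only the columns of the right sinks and the terms with $\beta=K-\kappa$. To count those which contain $\mathsf{a}$ but not $\mathsf{b}$, keep only the columns of the first $K$ right sinks and the terms with $\alpha=\kappa$ and $\beta=K-\kappa$.
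\end{lemma}

\begin{proof}
There is an order-preserving retraction of $R(N,K)$ onto the kinked stack. It sends an omitted point $(i,i+1,k)$ to $(i-1,i+1,k)$ if $i\geqslant e$, and to $(i,i+2,k)$ if $i<e$. So the ideals of the kinked stack correspond to those ideals of $R(N,K)$ which are unions of fibres.

Suppose that layer $k$ has a path, with source $v_s$. For $R^{>e}$, being a union of fibres means that the first step is to $(s-1,s+1)$ whenever $s+k\geqslant e$. For $R^{\leqslant e}$, it means that $s+k\neq e-1$, and that the first step is to $(s,s+2)$ whenever $s+k\leqslant e-2$. Full and empty layers impose no condition.

The point $(e,e+1,k)$ lies in $R(N,K)$ for every $k\in[K]$. It lies in the ideal precisely when $k\leqslant\kappa$, for some $\kappa$. Along a family, $s+k$ is weakly decreasing. So the paths in the first $\kappa$ layers start at early sources, and the others start at late sources, in the modified network.

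Conversely, take a family in the modified network with $\alpha\leqslant\kappa$ early and $\beta\leqslant K-\kappa$ late sources. Placing it in layers $\kappa-\alpha+1,\dots,\kappa+\beta$ gives an ideal of the required form. The formula follows from Lemma~\ref{lem:paths} and \cite{gv}.

An ideal contains $\mathsf{a}$ if and only if its last layer is full or has a path ending at a right sink. By planarity, this means that no layer is empty and that all paths end at right sinks. Such an ideal avoids $\mathsf{b}$ if and only if its first layer is not full and has a path ending at some $(i,N-1)$ with $i\leqslant K$. This gives the two variants.
\end{proof}

We recognise kinked stacks as follows. Take a stretch of letters containing exactly one double letter. Number its negative letters consecutively by $i$, and its positive letters by $j$. After shifting $j$, the letter $i$ precedes the letter $j$ when $j\geqslant i+1$ on one side of the double letter, and when $j\geqslant i+2$ on the other. This is the pattern of $R^{>e}$ for a double $+$, and of $R^{\leqslant e}$ for a double $-$.

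Call the last pair $(x,x+1)$ of type $\wrd{-+}$ with $x$ to the left of the double letter the \emph{anchor}. It is numbered $(e,e+1)$ in the first case and $(e-1,e+1)$ in the second. The bounds on $e$ say exactly that every layer contains the anchor. Hence a sequence of layers forms a kinked stack provided that each contains the anchor, and that the lower bound on $i$ and the upper bound on $j$ both rise by one at each step.

\begin{theorem}\label{thm:odd}
For $h\geqslant3$,
\[
t(2h,2h-5)=|J(R^{\leqslant h+1}(h+2,h-2))|+|J(R^{>h}(h+2,h-2))|+\sum_{p,q}|J(P_A)|\,|J^*(P_B)|,
\]
where $p$ and $q$ are as in Theorem~\ref{thm:class}. Each $|J(P_A)|$ is a sum of at most two numbers, and each $|J^*(P_B)|$ a signed sum of at most three numbers, given by $\TS$, by $\SP$, or by Lemma~\ref{lem:kink}. Hence $t(2h,2h-5)$ can be computed in time polynomial in $h$.
\end{theorem}

\begin{proof}
We treat the three posets $P$, $P_A$, and $P_B$ in turn.

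Let $u=(-2,-1,0)$ and $v=(-2,-1,m-3)$, so that $u<v<\rho^2u$ in $P$. Each $\rho^2$-orbit on $J^\circ(P)$ has a unique member which contains $u$ but not $\rho^2u$. According to whether or not this member contains $v$, the orbit has a unique member of exactly one of two kinds:
\begin{itemize}
\item containing $u$ but not $v$;
\item containing $\rho^2v=(m-3,m-2,m-1)$ but not $\rho^4u=(m-1,m,2m-2)$.
\end{itemize}
Here $u$ and $\rho^2v$ are the largest elements of $P$ with third entry at most $0$ and $m-1$, respectively. Likewise, $v$ and $\rho^4u$ are the smallest with third entry at least $m-3$ and $2m-2$. So the two kinds correspond to arbitrary ideals of the parts of $P$ with third entry in $[1,m-5]$ and in $[m+2,2m-4]$. These parts are the two kinked stacks in the statement, with anchors $(-2,-1)$ and $(m-1,m)$. The formula now follows from Theorem~\ref{thm:class}.

For $P_A$, discard any positive letters at the ends of $A$, and let $\mu_1<\dots<\mu_a$ be its negative letters. If the remaining letters alternate, then $|J(P_A)|=\TS(a-1)$, or $1$ if there are none. Otherwise, there is one double letter, which lies in $[\mu_r,\mu_{r+1}]$ for some $r$.

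For $r'\geqslant r$, let $P_A^{r'}$ be the part of $P_A$ with third entry greater than $\mu_{r'}$. This is empty if $r'=a$, so suppose that $K=a-r'\geqslant1$. Continue $A$ to the left by new alternating letters, with negative letters $\mu_0,\mu_{-1},\dots$. Let layer $k$ consist of the triples of type $\wrd{-+-}$ with third entry $\mu_{r'+k}$ and first entry at least $\mu_{k-K}$. These layers form a kinked stack, in which the triples involving a new letter are exactly those below $\mathsf{a}$. So $|J(P_A^{r'})|$ is the number of its ideals which contain $\mathsf{a}$.

If $r=1$, then $P_A=P_A^{r}$. Otherwise, let $u'=(\mu_{r-1},\mu_{r-1}+1,\mu_r)$. The ideals containing $u'$ correspond to $J(P_A^{r})$. For the ideals which avoid $u'$, reverse $A$ to get $\bar{A}$, and take complements. They become the ideals of $P_{\bar{A}}$ containing the image of $u'$, and so correspond to $J(P_{\bar{A}}^{a+2-r})$. This is of the form just treated, since the double letter of $\bar{A}$ has index $a-r$.

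For $P_B$, the set $J^*(P_B)$ is empty if $A\cap Z^-$ is. Otherwise, by \eqref{eq:star}, we must count the ideals of $\Lambda\times[K]$, where $\Lambda$ is the poset of pairs of type $\wrd{+-}$ in an interval. Exchange the two signs, and discard the letters at the ends which occur in no pair. If what remains alternates, then the count is a value of $\SP$.

If not, continue the interval on both sides by new alternating letters. Number the letters so that the original negative letters start at $i=K+2$, and choose $N$ so that the original positive letters end at $j=N-1$. We obtain a kinked stack in which $\Lambda\times[K]$ is the set of points that are neither below $\mathsf{a}$ nor above $\mathsf{b}$. Its ideals thus correspond to the ideals of the stack which contain $\mathsf{a}$ but not $\mathsf{b}$.

There are $O(h^2)$ pairs $(p,q)$, and all the stacks have $N,K=O(h)$. By \eqref{eq:pf}, each $\Sigma(M^{(\kappa)})$ is a Pfaffian of order $O(h)$. Its entries are polynomials in $\xi$ and $\eta$ of degree at most two, with coefficients of $O(h)$ digits. Its coefficients can therefore be found in polynomial time by interpolation.
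\end{proof}

\begin{example}
For $C(8,3)$, Lemma~\ref{lem:kink} gives $12+4+5=21$ ideals of $R^{\leqslant5}(6,2)$ and $22+16+12=50$ ideals of $R^{>4}(6,2)$. The sum over $p$ and $q$ is $67$, so $t(8,3)=138$. For $C(10,5)$, the three terms are $150$, $435$, and $648$, so $t(10,5)=1233$. Both values agree with \cite[Table~1]{jk}.
\end{example}

\end{document}
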